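\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\points}{\mathcal{U}}
\newcommand{\sets}{\mathcal{F}}
\newcommand{\sol}{\mathcal{S}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\SSC}{\textsc{Segment Set Cover}}
\newcommand{\WSSC}{\textsc{Weighted Segment Set Cover}}
\newcommand{\VC}{\textsc{Vertex Cover}}
\newcommand{\PSI}{\textsc{Partitioned Subgraph Isomorphism}}

\title{Short proofs for covering points with segments in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \SSC{} problem asks to cover given points in the plane with as few segments from a given family as possible. Kowalska and Pilipczuk proved that, unless $\mathsf{P}=\mathsf{NP}$, it has no PTAS, even when the segments are axis-parallel and the algorithm may lengthen each chosen segment by one half. We give a short proof of this theorem. It is a reduction from \VC{} that uses one segment per vertex, and two segments and three points per edge. It works even when the chosen segments may be tripled in length.

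We also simplify two of their results on the weighted problem parameterized by the solution size $k$. The first is $\mathsf{W}[1]$-hardness, together with the lower bound under ETH. The second is fixed-parameter tractability with $\delta$-extension, where for fixed $\delta$ our argument also lowers the dependence on $k$ from $2^{\Oh(k^2)}$ to $2^{\Oh(k\log k)}$.
\end{abstract}

\section{Introduction}

An instance of \textsc{Set Cover} consists of a finite universe $\points$ and a finite family of sets $\sets$. A subfamily $\sol\subseteq\sets$ whose union contains $\points$ is a \emph{cover}, and the goal is to find a smallest one; we write $\opt$ for its size. In \SSC{}, the elements of $\points$ are points in the plane and the members of $\sets$ are closed segments. In \WSSC{} we are also given weights $\w\colon\sets\to\mathbb{R}_{\geq0}$ and a parameter $k$, and we seek a lightest cover with at most $k$ segments. Its weight is denoted by $\opt_k$, with $\opt_k=\infty$ if there is no such cover. Both problems were studied by Kowalska and Pilipczuk~\cite{KP}, whose results we revisit here.

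\paragraph*{Approximation.}
Chan and Grant~\cite{CG} proved that many geometric covering problems are APX-hard, for instance those with fat rectangles or axis-parallel slabs, by encoding a structured variant of \VC{}. For axis-parallel segments, APX-hardness is known for hitting the segments with points~\cite{Fekete}, for covering the rectangular cells of their arrangement~\cite{Carmi}, and for \SSC{} itself~\cite{KP}. Raman, Sarkar and Yadav~\cite{RSY} give a recent account of this area.

\paragraph*{Parameterization.}
Covering points with $k$ lines is fixed-parameter tractable, because a line through more than $k$ of the points has to be chosen; see~\cite{LM} for a general framework. Kowalska and Pilipczuk showed that unweighted \SSC{} is fixed-parameter tractable as well. They also showed that the weighted problem is $\mathsf{W}[1]$-hard but has a parameterized approximation scheme. Recently, Kundu and Nandi~\cite{KN} proved $\mathsf{W}[1]$-hardness of covering with $k$ pairwise disjoint segments from a given family. Their reduction uses slanted segments and increases the parameter quadratically.

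\paragraph*{$\delta$-extension.}
Let $\delta>0$ and let $s$ be a segment of length $|s|>0$. The \emph{$\delta$-extension} $s^{+\delta}$ consists of the points on the line through $s$ whose distance from $s$ is less than $\frac{\delta}{2}|s|$. Thus it is the open segment concentric with $s$ and $1+\delta$ times as long. For a single-point segment we put $s^{+\delta}\coloneqq s$, and for a family we put $\sol^{+\delta}\coloneqq\{s^{+\delta}\colon s\in\sol\}$. In the $\delta$-extension model of~\cite{KP}, an algorithm may return any $\sol\subseteq\sets$ such that $\sol^{+\delta}$ covers $\points$, and it competes against covers that are not extended. For fat polygons, a similar relaxation yields a PTAS, as proved by Har-Peled and Lee~\cite{HL}.

\paragraph*{Our contribution.}
Our main purpose is to give a short proof that extension does not yield a PTAS for segments. The case $\delta=\frac12$ of the following statement is~\cite[Theorem~1]{KP}.

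\begin{restatable}{theorem}{thmApx}\label{thm:apx}
Assume $\mathsf{P}\neq\mathsf{NP}$. There is a constant $\gamma>0$ such that for every $\delta\in(0,2]$, the following task cannot be solved in polynomial time: given an instance $(\points,\sets)$ of unweighted \SSC{} with axis-parallel segments, find $\sol\subseteq\sets$ such that $\sol^{+\delta}$ covers $\points$ and $|\sol|\leq(1+\gamma)\cdot\opt$.
\end{restatable}

The only earlier proof we know of is the one in~\cite{KP}. It encodes a 3-CNF formula by variable gadgets and clause gadgets. A clause gadget has 27 points and 20 segments and is assembled from OR gadgets and transfer gadgets. The analysis takes eleven auxiliary lemmas.

Instead, we draw the incidence matrix of a graph. Each vertex becomes a vertical segment, and each edge becomes a horizontal segment cut into two halves. The resulting covering problem is \VC{} in the graph with every edge subdivided twice. That this subdivision raises the vertex cover number by exactly the number of edges is an observation of Poljak~\cite{Poljak}, which we reprove below. Subdivisions have been used for geometric APX-hardness before~\cite{CC}, and the reductions in~\cite{Carmi,CG} are similar in spirit. What we add is a drawing of the subdivided graph by points and segments on which extension has no effect.

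The same layout gives a short proof of the other lower bound of Kowalska and Pilipczuk~\cite[Theorem~5]{KP}.

\begin{restatable}{theorem}{thmW}\label{thm:w1}
\WSSC{} with axis-parallel segments is $\mathsf{W}[1]$-hard for the parameter $k$. Under the Exponential-Time Hypothesis (ETH), it cannot be solved in time $f(k)\cdot(|\points|+|\sets|)^{o(k/\log k)}$ for any computable $f$.
\end{restatable}

From~\cite{KP} we keep the source problem and the idea that horizontal segments leave gaps for vertical ones to fill. However, our rows represent edges of the pattern graph rather than its vertices, and the weight of a segment is the number of points on it. Weights of this kind were used for rectangles by Chan, He and Yu~\cite{CHY}. They force every point to be covered exactly once, which removes all the numerical estimates of the original proof.

Finally, we reprove~\cite[Theorem~4]{KP} with a better running time.\footnote{The statement in~\cite{KP} leaves it implicit that the output is compared with covers of size at most $k$. This is the comparison proved there.}

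\begin{restatable}{theorem}{thmAlg}\label{thm:alg}
Given an instance $(\points,\sets,\w,k)$ of \WSSC{} and $\delta>0$, one can in time $(2k+k/\delta)^{\Oh(k)}\cdot(|\points||\sets|)^{\Oh(1)}$ either correctly report that $\opt_k=\infty$, or find $\sol\subseteq\sets$ such that $|\sol|\leq k$, $\w(\sol)\leq\opt_k$, and $\sol^{+\delta}$ covers $\points$.
\end{restatable}

The algorithm of~\cite{KP} builds a kernel from recursively defined dense subsets and solves it by brute force, at a cost of $(2+4/\delta)^{\Oh(k^2)}$. We find one segment at a time by rounding its ends to a grid, a standard device in relaxed geometric models~\cite{ACW,HL}. The two remaining algorithms of~\cite{KP}, for the unweighted problem and for approximating the weighted one, already have short proofs, and we do not treat them.

\paragraph*{Organization.}
Theorems~\ref{thm:apx}, \ref{thm:w1} and~\ref{thm:alg} are proved in Sections~\ref{sec:apx}, \ref{sec:w1} and~\ref{sec:alg}, respectively. The three sections are independent, and none of them relies on a result of~\cite{KP}.

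\section{Inapproximability of \SSC}\label{sec:apx}

We begin with the main theorem.

\thmApx*

\subsection{\VC{} in graphs of bounded degree}

All graphs are simple, and $\tau(G)$ is the minimum size of a vertex cover of $G$. We use the following classical consequence of the PCP theorem.

\begin{theorem}[\cite{ALMSS,PY}]\label{thm:vc}
There are constants $\Delta\in\mathbb{N}$ and $\beta>0$ such that, unless $\mathsf{P}=\mathsf{NP}$, no polynomial-time algorithm finds a vertex cover of size at most $(1+\beta)\tau(G)$ in every graph $G$ of maximum degree at most $\Delta$.
\end{theorem}

\begin{remark}
This starting point is no deeper than that of~\cite{KP}. They consider formulas with three literals per clause and five occurrences per variable, and use that for some $\alpha<1$ it is $\mathsf{NP}$-hard to tell whether all $c$ clauses can be satisfied or fewer than $\alpha c$ can. Apply the textbook reduction: take a vertex for each occurrence of a literal, and join two occurrences if they share a clause or contradict each other. The degrees are at most $6$, and $\tau=2c$ in the first case while $\tau>(3-\alpha)c$ in the second. This gives Theorem~\ref{thm:vc} with $\beta=(1-\alpha)/2$.
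\end{remark}

\subsection{Statement of the reduction}

\begin{lemma}\label{lem:apx}
Given a graph $G$ with $m\geq1$ edges, one can construct in polynomial time an instance $(\points,\sets)$ of \SSC{} with axis-parallel segments such that:
\begin{enumerate}[label=(\arabic*),nosep]
\item\label{p:there} $\opt\leq m+\tau(G)$;
\item\label{p:back} from any cover $\sol$ one can compute in polynomial time a vertex cover of $G$ of size at most $|\sol|-m$;
\item\label{p:ext} $s^{+2}\cap\points=s\cap\points$ for every $s\in\sets$.
\end{enumerate}
\end{lemma}

The theorem follows from the lemma by a single computation.

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
Put $\gamma\coloneqq\beta/(\Delta+1)$ and suppose that the task can be solved in polynomial time for some $\delta\leq2$. Let $G$ have $m\geq1$ edges and maximum degree at most $\Delta$, so that $m\leq\Delta\tau(G)$. Solve the task on the instance from Lemma~\ref{lem:apx}. Since $s^{+\delta}\subseteq s^{+2}$, property~\ref{p:ext} shows that the output $\sol$ is a cover even without extension. By~\ref{p:back} and~\ref{p:there}, we obtain a vertex cover of size at most
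\[
|\sol|-m\;\leq\;(1+\gamma)(m+\tau(G))-m\;=\;\tau(G)+\gamma(m+\tau(G))\;\leq\;(1+\beta)\tau(G).
\]
This contradicts Theorem~\ref{thm:vc}.
\end{proof}

\subsection{Construction}

Identify the vertices of $G$ with $1,\ldots,n$ and its edges with $1,\ldots,m$. The instance is as follows; see Figure~\ref{fig:apx}.
\begin{itemize}
\item For each vertex $v$, the family $\sets$ contains the \emph{column} $c_v\coloneqq\{2^v\}\times[0,m]$.
\item For each edge $e=uv$, the set $\points$ contains the points $p_{e,u}\coloneqq(2^u,e)$ and $p_{e,v}\coloneqq(2^v,e)$ and their midpoint $q_e$. The family $\sets$ contains the two \emph{halves} $h_{e,u}\coloneqq[p_{e,u},q_e]$ and $h_{e,v}\coloneqq[p_{e,v},q_e]$.
\end{itemize}
All coordinates are integers with $\Oh(n)$ bits, so the construction takes polynomial time.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.3,yscale=0.85]
\foreach \x/\v in {2/1,4/2,8/3}{
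  \draw[gray] (\x,0)--(\x,3);
  \node[below] at (\x,0) {$c_{\v}$};
}
\draw[gray] (2,1)--(4,1) (4,2)--(8,2) (2,3)--(8,3);
\draw[blue,line width=2pt] (2,0)--(2,3) (4,0)--(4,3)
  (3,1)--(4,1) (6,2)--(8,2) (5,3)--(8,3);
\foreach \x/\y in {2/1,4/1,4/2,8/2,2/3,8/3}{
  \node[circle,fill=black,inner sep=2pt] at (\x,\y) {};
}
\foreach \x/\y in {3/1,6/2,5/3}{
  \node[circle,draw,fill=white,inner sep=2pt,label=above:{$q_{\y}$}] at (\x,\y) {};
}
\end{tikzpicture}
\caption{The instance for a triangle. The points $p_{e,v}$ are black and the midpoints are white. The two thick columns and three thick halves form a cover obtained from the vertex cover $\{1,2\}$.}
\label{fig:apx}
\end{figure}

The average of two distinct powers of two is not a power of two, so no midpoint lies on the line of a column. Hence, for every edge $e=uv$:
\begin{equation}\label{eq:inc}
q_e\text{ lies exactly on }h_{e,u}\text{ and }h_{e,v},
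\qquad\text{and}\qquad
p_{e,v}\text{ lies exactly on }h_{e,v}\text{ and }c_v.
\tag{$\ast$}
\end{equation}

\subsection{Correctness}

\begin{proof}[Proof of Lemma~\ref{lem:apx}]
\ref{p:there} Let $X$ be a minimum vertex cover, and take the columns of its vertices. Write each edge as $e=uv$ with $u\in X$, and take the half $h_{e,v}$. Then $c_u$ covers $p_{e,u}$, while $h_{e,v}$ covers $q_e$ and $p_{e,v}$. This is a cover of size $\tau(G)+m$.

\ref{p:back} By~\eqref{eq:inc}, the cover $\sol$ contains a half of every edge. Set aside one such half per edge. Replace each of the remaining $|\sol|-m$ segments, which has the form $c_v$ or $h_{e,v}$, by the vertex $v$. We claim that the resulting set $X$ is a vertex cover. Indeed, let $e=uv$ be an edge and say that $h_{e,u}$ was set aside. By~\eqref{eq:inc}, the point $p_{e,v}$ is covered by $c_v$ or $h_{e,v}$. Neither was set aside, so $v\in X$.

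\ref{p:ext} An extended column $c_v$ stays on the line $x=2^v$. The only points of $\points$ on this line are the points $p_{e,v}$, and they already belong to $c_v$. An extended half $h_{e,u}$ of an edge $e=uv$ stays on the line $y=e$, where the only point of $\points$ outside $h_{e,u}$ is $p_{e,v}$. This point is at distance exactly $|h_{e,u}|$ from $h_{e,u}$, whereas $2$-extension adds only points at a smaller distance.
\end{proof}

This completes the proof of Theorem~\ref{thm:apx}.

\begin{remark}
Large coordinates can be avoided. In place of $2^1,\ldots,2^n$ one may use any $n$ distinct numbers containing no three-term arithmetic progression. Reading the binary expansions of $1,\ldots,n$ in base $3$ gives such numbers~\cite{ET}, and they are at most $n^2$.
\end{remark}

\section{\texorpdfstring{$\mathsf{W}[1]$}{W[1]}-hardness of the weighted problem}\label{sec:w1}

We turn to the parameterized lower bound.

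\thmW*

In \PSI{} we are given graphs $H$ and $G$ and a partition of $V(G)$ into nonempty classes $V_a$, $a\in V(H)$. A \emph{solution} is a choice of vertices $\phi(a)\in V_a$ such that $\phi(a)\phi(b)\in E(G)$ whenever $ab\in E(H)$. We assume that $H$ has no isolated vertices, as these can be deleted together with their classes. In the next statement, the first claim holds already for complete $H$~\cite[Chapter~13]{book}, and the second is due to Marx~\cite{Marx}.

\begin{theorem}[\cite{book,Marx}]\label{thm:psi}
\PSI{} is $\mathsf{W}[1]$-hard for the parameter $\ell\coloneqq|E(H)|$. Under ETH, it cannot be solved in time $f(\ell)\cdot|V(G)|^{o(\ell/\log\ell)}$ for any computable $f$.
\end{theorem}

Call a cover \emph{exact} if every point of $\points$ lies on exactly one of its segments. With this notion, the reduction can be stated without weights.

\begin{lemma}\label{lem:w1}
Given an instance of \PSI{}, one can construct in polynomial time a set of points $\points$ and a family of axis-parallel segments $\sets$ such that:
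\begin{enumerate}[label=(\arabic*),nosep]
\item\label{q:there} if the instance has a solution, then $(\points,\sets)$ has an exact cover of size $|V(H)|+3\ell$;
\item\label{q:back} if $(\points,\sets)$ has an exact cover, then the instance has a solution.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:w1}]
Apply Lemma~\ref{lem:w1}, and put $\w(s)\coloneqq|s\cap\points|$ and $k\coloneqq|V(H)|+3\ell\leq5\ell$. Every cover has weight at least $|\points|$, with equality precisely when it is exact. So the given instance has a solution if and only if $\opt_k=|\points|$. Since $k=\Theta(\ell)$ and $|\points|+|\sets|$ is polynomial in $|V(G)|$, both claims follow from Theorem~\ref{thm:psi}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:w1}]
Identify the vertices of $G$ with $1,\ldots,n$ so that each class consists of consecutive integers, and identify the edges of $H$ with $1,\ldots,\ell$. For each $v\in V(G)$, add to $\sets$ the column $c_v\coloneqq\{v\}\times[0,\ell]$. For each edge $e=ab$ of $H$, where $V_a$ precedes $V_b$, build a \emph{row} on the line $y=e$. We describe it by $x$-coordinates.
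\begin{itemize}
\item Its points are the elements of $V_a\cup V_b$ and the \emph{guards} $\frac12,\frac32,\ldots,n+\frac12$.
\item Its segments are the members of the triples
\[
T_e(u,v)\coloneqq\left\{[0,\,u-\tfrac13],\ \ [u+\tfrac13,\,v-\tfrac13],\ \ [v+\tfrac13,\,n+1]\right\}
\]
for all $uv\in E(G)$ with $u\in V_a$ and $v\in V_b$.
\end{itemize}
The triple $T_e(u,v)$ misses $u$ and $v$ and covers every other point of the row exactly once. Every horizontal segment contains a guard, and no column does.

\ref{q:there} Given a solution $\phi$, take the columns $c_{\phi(a)}$ for $a\in V(H)$ and the triples $T_e(\phi(a),\phi(b))$ for $e=ab\in E(H)$. In the row of $e=ab$, the chosen columns cover precisely the points $\phi(a)$ and $\phi(b)$. Hence this is an exact cover.

\ref{q:back} Let $\sol$ be an exact cover, and scan the row of $e=ab$ from left to right. The guard $\frac12$ is covered by a segment $[0,u-\frac13]$ with $u\in V_a$. The segment covering the guard $u+\frac12$ must avoid the guard $u-\frac12$, which is already covered, so it starts at $u+\frac13$. As $u\in V_a$, it equals $[u+\frac13,v-\frac13]$ for some $v\in V_b$ with $uv\in E(G)$. In the same way, the segment covering $v+\frac12$ starts at $v+\frac13$, and as $v\in V_b$, it equals $[v+\frac13,n+1]$. Thus $T_e(u,v)\subseteq\sol$.

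This triple covers all guards of the row, so $\sol$ has no other horizontal segment there. Therefore the points $u$ and $v$ are covered by columns, that is, $c_u,c_v\in\sol$. No other vertex of $V_a\cup V_b$ has its column in $\sol$, because its point is already covered by the triple.

Every $a\in V(H)$ is incident to an edge, so exactly one vertex of $V_a$ has its column in $\sol$. Call this vertex $\phi(a)$. For each edge $ab$ of $H$, the scan above shows that $\phi(a)\phi(b)=uv\in E(G)$.
\end{proof}

\section{An algorithm for weighted segments with \texorpdfstring{$\delta$}{delta}-extension}\label{sec:alg}

In this last section the segments may have arbitrary directions.

\thmAlg*

The algorithm branches over pairs of points from the small set provided by the next lemma.

\begin{lemma}\label{lem:net}
Given a nonempty finite set $\points\subseteq\mathbb{R}^2$, an integer $k\geq1$ and $\delta>0$, one can compute in polynomial time a set $N\subseteq\mathbb{R}^2$ of size at most $M\coloneqq\max\{k^2,k(5+2/\delta)\}$ with the following property. For every family $\sol$ of at most $k$ segments covering $\points$, there are $s\in\sol$ and $p,q\in N\cap s$, possibly equal, such that $s\cap\points\subseteq[p,q]^{+\delta}$.
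\end{lemma}

\begin{proof}
Suppose first that no line contains more than $k$ points of $\points$. If $|\points|>k^2$, then no family $\sol$ as above exists, and we take $N\coloneqq\emptyset$. Otherwise we take $N\coloneqq\points$. Then any $s\in\sol$ meeting $\points$ will do, with $p$ and $q$ the first and the last point of $\points$ on $s$.

Suppose now that a line $L$ contains more than $k$ points of $\points$. Identify $L$ affinely with $\mathbb{R}$ and put $C\coloneqq\points\cap L$. Let $D$ be the least number such that $C$ can be covered by $k$ closed intervals of length $D$. We have $D>0$ because $|C|>k$. Moreover, $D$ is a difference of two elements of $C$, so it can be found by testing each difference greedily. Put
\[
\rho\coloneqq\frac{D}{2+2/\delta},
\]
and obtain $N$ by rounding every element of $C$ both up and down to a multiple of $\rho$. Then $N$ is contained in $k$ intervals of length $D+2\rho$, so $|N|\leq k(D/\rho+3)=k(5+2/\delta)$.

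Let $\sol$ be as in the statement. By the minimality of $D$, there is $s\in\sol$ such that $x\coloneqq\min(s\cap C)$ and $y\coloneqq\max(s\cap C)$ satisfy $y-x\geq D$. In particular $s\subseteq L$, and so $s\cap\points\subseteq[x,y]$. Round $x$ up to $p\in N$ and $y$ down to $q\in N$. Then $q-p>D-2\rho=2\rho/\delta$. Hence $x\leq p<q\leq y$, which gives $p,q\in s$. Both $p-x$ and $y-q$ are less than $\rho<\frac{\delta}{2}(q-p)$, so $[x,y]\subseteq[p,q]^{+\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
If $\points=\emptyset$, return the empty family. If $\points\neq\emptyset$ and $k=0$, report failure. Otherwise compute $N$ by Lemma~\ref{lem:net}. For every pair $p,q\in N$, possibly equal, that is contained in some segment of $\sets$, choose a lightest such segment $r$. Recurse on $(\points\setminus r^{+\delta},\sets,\w,k-1)$ and, if the call succeeds, add $r$ to its output. Return the lightest family found, or report failure if there is none.

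Any returned family has at most $k$ segments and covers $\points$ after extension. We show by induction on $k$ that if $\opt_k<\infty$, then a family of weight at most $\opt_k$ is returned. This is clear if $\points=\emptyset$ or $k=0$. Otherwise let $\sol$ be a cover attaining $\opt_k$, take $s,p,q$ from Lemma~\ref{lem:net}, and let $r$ be the segment chosen for $p,q$. Then
\[
\w(r)\leq\w(s)\qquad\text{and}\qquad s\cap\points\subseteq[p,q]^{+\delta}\subseteq r^{+\delta}.
\]
So $\sol\setminus\{s\}$ covers $\points\setminus r^{+\delta}$, and by induction this branch yields a family of weight at most $\w(r)+\w(\sol\setminus\{s\})\leq\opt_k$.

The recursion has depth at most $k$ and branches into at most $M^2$ calls at each node. As $M^{2k}=(2k+k/\delta)^{\Oh(k)}$, the running time is as claimed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACW}
A.~Adamaszek, P.~Chalermsook, and A.~Wiese.
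How to tame rectangles: Solving Independent Set and Coloring of rectangles via shrinking.
In \emph{APPROX 2015}, LIPIcs 40, pages 43--60, 2015.

\bibitem{ALMSS}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
Proof verification and the hardness of approximation problems.
\emph{J. ACM}, 45(3):501--555, 1998.

\bibitem{Carmi}
P.~Carmi, A.~Maheshwari, S.~Mehrabi, and L.~F. Schultz Xavier da Silveira.
Approximability of covering cells with line segments.
arXiv:1809.09979, 2018.

\bibitem{CG}
T.~M. Chan and E.~Grant.
Exact algorithms and APX-hardness results for geometric packing and covering problems.
\emph{Comput. Geom.}, 47(2):112--124, 2014.

\bibitem{CHY}
T.~M. Chan, Q.~He, and Y.~Yu.
On the fine-grained complexity of small-size geometric set cover and discrete $k$-center for small $k$.
arXiv:2305.01892, 2023.

\bibitem{CC}
M.~Chleb\'ik and J.~Chleb\'ikov\'a.
The complexity of combinatorial optimization problems on $d$-dimensional boxes.
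\emph{SIAM J. Discrete Math.}, 21(1):158--169, 2007.

\bibitem{book}
M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{ET}
P.~Erd\H{o}s and P.~Tur\'an.
On some sequences of integers.
\emph{J. London Math. Soc.}, 11:261--264, 1936.

\bibitem{Fekete}
S.~P. Fekete, K.~Huang, J.~S.~B. Mitchell, O.~Parekh, and C.~A. Phillips.
Geometric hitting set for segments of few orientations.
\emph{Theory Comput. Syst.}, 62(2), 2018. arXiv:1603.06077.

\bibitem{HL}
S.~Har-Peled and M.~Lee.
Weighted geometric set cover problems revisited.
\emph{J. Comput. Geom.}, 3(1):65--85, 2012.

\bibitem{KP}
K.~Kowalska and M.~Pilipczuk.
Parameterized and approximation algorithms for coverings points with segments in the plane.
In \emph{STACS 2024}, LIPIcs 289, article 47, 2024.
Theorem numbers refer to arXiv:2402.16466.

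\bibitem{KN}
M.~Kundu and S.~Nandi.
Covering things with disjoint things: From segments to planar patches.
arXiv:2612.05607, 2026.

\bibitem{LM}
S.~Langerman and P.~Morin.
Covering things with things.
\emph{Discrete Comput. Geom.}, 33(4):717--729, 2005.

\bibitem{Marx}
D.~Marx.
Can you beat treewidth?
\emph{Theory Comput.}, 6(1):85--112, 2010.

\bibitem{PY}
C.~H. Papadimitriou and M.~Yannakakis.
Optimization, approximation, and complexity classes.
\emph{J. Comput. Syst. Sci.}, 43(3):425--440, 1991.

\bibitem{Poljak}
S.~Poljak.
A note on stable sets and colorings of graphs.
\emph{Comment. Math. Univ. Carolinae}, 15(2):307--309, 1974.

\bibitem{RSY}
R.~Raman, S.~Sarkar, and J.~Yadav.
Hitting axis-parallel segments with weighted points.
arXiv:2605.14499, 2026.

\end{thebibliography}

\end{document}
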